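\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\CI}{\mathcal{I}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\fr}{\operatorname{fr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\Arf}{\operatorname{Arf}}
\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Wedge}{{\textstyle\bigwedge^3}}

\begin{document}

\title[Lagrangian-preserving surgeries via pierced surfaces]
{Lagrangian-preserving surgeries on homology $3$--spheres\\ via pierced surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

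\begin{abstract}
Auclair and Lescop computed the bracket of a family of Lagrangian-preserving
surgeries, in the graded module of the Goussarov--Habiro filtration, as a
combination of Jacobi diagrams. We give a shorter proof of their theorem over
$\ZZ$, with its $2$--torsion terms. We regard a $Y$--graph as a genus one surface
pierced once by a framed knot. Surgery makes sense for pierced surfaces of any
genus and involves no basis of the surface. The required relations of the clover
calculus are then obtained by changing a symplectic basis, and the formula
follows by expanding a linking matrix along its rows.
\end{abstract}

\maketitle

\section{Introduction}

Finite type invariants of integral homology $3$--spheres go back to Ohtsuki
\cite{Oht}. In the version of the theory due to Goussarov and Habiro
\cite{GGP,Hbo}, the free abelian group $\CF$ on homology spheres is filtered by
subgroups $\CF_n$, which are defined by means of Matveev's Borromean surgeries
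\cite{Mat}. Garoufalidis, Goussarov and Polyak used their clover calculus to show
that $\CG_n=\CF_n/\CF_{n+1}$ is generated by elements $\Psi_n(\Gamma)$ indexed by
Jacobi diagrams \cite{GGP}.

In 2004, Auclair and Lescop \cite{AL} considered a family $D$ of $n$ disjoint
replacements of homology handlebodies that preserve the Lagrangians. They proved
that the associated alternating sum $[D]$ lies in $\CF_n$, and that its class is
\[
\overline{[D]}=\sum_\Gamma \ell(D;\Gamma)\,\Psi_n(\Gamma).
\]
The coefficients are obtained by placing triple intersection forms at the vertices
of $\Gamma$ and linking pairings on its edges. Rohlin invariants enter when
$\Gamma$ has fewer than $n$ vertices. This is Theorem~\ref{main} below. Analogous
formulae were later proved for the Kontsevich--Kuperberg--Thurston invariant
\cite{L1} and for the LMO invariant \cite{Ma2}. These take values in vector spaces
of characteristic zero and cannot detect the torsion terms. We know of no proof of
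the integral statement other than that of \cite{AL}, which goes through more than
twenty intermediate statements.

Our proof rests on one construction. If a framed knot $K$ meets a Seifert surface
$S$ exactly once, perform surgery on $K\cup\partial S$. In genus one, this is a
Borromean surgery. It can be used to remove a handle from a surface, and this has
two consequences.

First, after Borromean surgeries, a system of null-homologous curves on the
boundary of a homology handlebody bounds discs. This reduces the theorem to
Borromean surgeries, with no need to invert such a surgery or to unknot a
handlebody.

Second, the effect of the surgery on $(K,S)$ in $\CG_n$ is a sum
$\sum_j\beta(x_j,y_j,K)$ over a symplectic basis of $S$, and this sum cannot depend
on the basis. In genus one, this gives all the relations that involve framings or
two leaves of one $Y$--graph. In genus two, it gives linearity in a leaf. These
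changes of basis replace the series of clover moves in \cite[Subsection 4.3]{AL}.

Linearity then yields a closed formula for the bracket of any $Y$--link, which is
the desired formula term by term. The variation of the Rohlin invariant is read off
a characteristic sublink, so the sum formula for the Casson invariant used in
\cite{AL} is not needed either.

Several ingredients come from earlier work. From \cite{AL} we keep the reduction to
$Y$--links, and the argument showing that the bracket of a $Y$--link depends only
on its linking matrix. The two-component description of a Borromean surgery is well
known \cite{GGP,Hbo,Ma1}. Its use to lower the genus of a surface appears in
\cite[Corollary 4.5]{AL}, and the effect of a Dehn twist of the genus one surface in
\cite[Theorem 3.1]{GGP} and \cite[Lemma 4.19]{AL}. One handle slide turns a pierced
surface into a blink of Garoufalidis and Levine \cite{GL}. Lemma~\ref{handle} is
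thus a form of the known splitting of a blink, or of a bounding pair map, into
pieces of genus one \cite{GGP,Jo}. Writing the coefficients as sums over pairings
is due to Lescop \cite{L2}. Our contribution is the derivation of the whole theorem
from pierced surfaces and their bases. Apart from elementary topology, we quote only
the classical results listed in Subsection~\ref{classical}.

\section{Background}

Manifolds are smooth, compact and oriented. Embeddings and diffeomorphisms of
$3$--manifolds preserve orientations. Homology has coefficients in $\ZZ$.

\subsection{Jacobi diagrams}

By a \emph{Jacobi diagram} we mean a finite, possibly empty, trivalent graph
$\Gamma$ in which no edge is a loop. Its number of vertices is even. An
\emph{orientation} of $\Gamma$ is a choice of a cyclic order of the half-edges at
each vertex, up to an even number of reversals. We write $-\Gamma$ for $\Gamma$ with
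the other orientation. The group $\Aut(\Gamma)$ consists of the permutations of the
half-edges that respect their partitions into vertices and into edges. The diagram
is \emph{reversible} if some automorphism changes its orientation. The subgroup
$\Aut_V(\Gamma)$ that fixes every vertex can only permute parallel edges. Such a
permutation has the same parity at both ends, so $\Aut_V(\Gamma)$ preserves the
orientation.

\subsection{$Y$--graphs and the filtration}

A \emph{$\ZZ$--sphere} is a $3$--manifold with the homology of $S^3$, and a
\emph{$\ZZ$--handlebody} is a $3$--manifold $A$ with the homology of a handlebody.
Its \emph{Lagrangian} $\CL_A$ is the kernel of the surjection
$H_1(\partial A)\to H_1(A)$. The intersection form of $\partial A$ identifies
$H_1(A)=H_1(\partial A)/\CL_A$ with the dual of $\CL_A$. We call $(A,B)$ an
\emph{LP--pair} if $A$ and $B$ are $\ZZ$--handlebodies whose boundaries are
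identified so that $\CL_A=\CL_B$. By the Mayer--Vietoris sequence, replacing $A$ by
$B$ inside a $\ZZ$--sphere gives a $\ZZ$--sphere, and does not change the linking
numbers of curves that lie outside $A$. Doing so inside a $\ZZ$--handlebody gives a
$\ZZ$--handlebody with the same Lagrangian.

Let $\Lambda$ be the planar graph made of three edges issuing from a vertex, with a
loop at the end of each edge. The loops $l_1,l_2,l_3$ are the \emph{leaves}. They
are numbered and oriented counterclockwise, and framed by the plane. Let $N$ be a
regular neighbourhood of $\Lambda$ in $\mathbb{R}^3$. The standard framed link
$L(\Lambda)\subset N$ of \cite{GGP,AL} consists of the three leaves and of
$0$--framed Borromean rings $r_1,r_2,r_3$. The rings lie in a ball around the three
edges, and $r_i$ clasps $l_i$ at the end of the $i$th edge. The rotation of order
three preserves this picture. Surgery on $L(\Lambda)$ gives a manifold $N_\Lambda$,
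and $(N,N_\Lambda)$ is an LP--pair.

A \emph{$Y$--graph} in a $3$--manifold $X$ is an embedding of $N$ in its interior. A
\emph{$Y$--link} $G$ is a family of disjoint $Y$--graphs, and $X_G$ is obtained by
replacing each copy of $N$ by $N_\Lambda$. Let $\CF$ be the free abelian group on
the diffeomorphism classes of $\ZZ$--spheres. For a $Y$--link $G$ in a
$\ZZ$--sphere $M$, put
\[
[M,G]=\sum_{G'\subset G}(-1)^{\sharp G'}M_{G'}\in\CF ,
\]
where $G'$ runs over the sublinks and $\sharp G'$ counts components. The brackets
of the $n$--component $Y$--links generate $\CF_n$. We write $\overline{x}$ for the
class of $x\in\CF_n$ in $\CG_n=\CF_n/\CF_{n+1}$.

We index the leaves $l_\alpha$ of an $n$--component $Y$--link by
$I=\{1,\dots,n\}\times\{1,2,3\}$, and call $\{i\}\times\{1,2,3\}$ the \emph{$i$th
triple}. The \emph{linking matrix} of the $Y$--link is that of its leaves, with the
framings $\fr(l_\alpha)$ on the diagonal. Every symmetric integral matrix occurs.

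\subsection{The $Y$--link of a Jacobi diagram}

Let $\Gamma$ be an oriented Jacobi diagram with $2k\le n$ vertices. Draw it in
$S^3$ with counterclockwise vertices, and break every edge into two $0$--framed
leaves that form a Hopf link with linking number $1$. Add $n-2k$ split $Y$--graphs,
each having three unlinked leaves with framing $1$. Following \cite{GGP,AL}, call
the resulting $Y$--link $\phi_n(\Gamma)$ and put
\[
\Psi_n(\Gamma)=\overline{[S^3,\phi_n(\Gamma)]}\in\CG_n .
\]
This class is independent of the choices, and it satisfies
\begin{equation}\label{AS}
\Psi_n(-\Gamma)=-\Psi_n(\Gamma),\qquad 2\Psi_n(\Gamma)=0\ \text{ if }2k<n .
\end{equation}
These facts from \cite{GGP} are recovered in Subsection~\ref{bases}. The IHX
relation plays no role in the theorem or in its proof.

\subsection{Classical results}\label{classical}

\begin{itemize}
\item[(C1)] A surgered manifold is unchanged, relative to its boundary, by a handle
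slide and by the cancellation of a component together with a $0$--framed meridian
of it. Surgery on the $0$--framed Borromean rings gives the $3$--torus.
\item[(C2)] On a connected oriented surface with at most one boundary component,
every symplectic basis of $H_1$ is represented by simple closed curves $x_j,y_j$
that are disjoint except for one transverse point in each $x_j\cap y_j$
\cite[Chapter 6]{FM}.
\item[(C3)] Every $\ZZ$--sphere is obtained by surgery on a $(\pm1)$--framed link
in $S^3$ whose linking numbers vanish \cite[Lemma 2.1]{GM}.
\item[(C4)] Let $L\subset S^3$ be a framed link with unimodular linking matrix of
signature $\sigma(L)$. Let $C$ be its characteristic sublink, defined by
$C\cdot k\equiv k\cdot k \bmod 2$ for every component $k$ of $L$. Then the Rohlin
invariant is
\[
\mu(S^3_L)=\tfrac18\big(\sigma(L)-C\cdot C\big)+\Arf(C)\in\ZZ/2\ZZ .
\]
The Arf invariant is additive under split union. It is $0$ on trivial links and $1$
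on the Borromean rings. See \cite[Appendix C]{KM}.
\end{itemize}

\section{Statement of the main result}

\subsection{LP--surgeries}

An \emph{$n$--component LP--surgery} $D$ consists of a $\ZZ$--sphere $M$ and of
LP--pairs $(A_i,B_i)$, $1\le i\le n$, with the $A_i$ disjointly embedded in $M$. For
$J\subset\{1,\dots,n\}$, let $M_J$ be the result of replacing $A_i$ by $B_i$ for all
$i\in J$. Put
\[
[D]=\sum_J(-1)^{\sharp J}M_J\in\CF .
\]

For an LP--pair $(A,B)$, the Mayer--Vietoris boundary map identifies
$H_2(A\cup-B)$ with $\CL_A$. The triple intersection of surfaces in $A\cup-B$ is
therefore an alternating form on $\CL_A$, that is, a tensor
\[
\CI(A,B)\in\Wedge H_1(A)\subset H_1(A)^{\otimes3}.
\]
Here $z_1\wedge z_2\wedge z_3$ stands for the signed sum of the six permutations of
$z_1\otimes z_2\otimes z_3$. We attach to the $i$th component of $D$ the pair
\[
u_i(D)=\big(\CI(A_i,B_i),\ \mu(M_{\{i\}})-\mu(M)\big)\in\Wedge H_1(A_i)\oplus\ZZ/2\ZZ .
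\]

\subsection{The coefficient of a Jacobi diagram}

Fix $M$ and the $A_i$. Let $u=(u_1,\dots,u_n)$ be any family of pairs
$u_i=(t_i,\delta_i)\in\Wedge H_1(A_i)\oplus\ZZ/2\ZZ$. Let $\Gamma$ be an oriented
Jacobi diagram with $2k\le n$ vertices, and let $\sigma$ be an injection from its
set of vertices to $\{1,\dots,n\}$. Place $t_{\sigma(v)}$ at each vertex $v$,
assigning its three factors to the half-edges in their cyclic order. Contract along
the edges with the linking pairings $H_1(A_i)\otimes H_1(A_j)\to\ZZ$ of $M$. The
result is an integer $\ell(u;\Gamma;\sigma)$, which is divisible by
$\sharp\Aut_V(\Gamma)$ according to Lemma~\ref{pairings} below. Put
\[
\ell(u;\Gamma)=\sum_{\sigma\bmod\Aut(\Gamma)}
\frac{\ell(u;\Gamma;\sigma)}{\sharp\Aut_V(\Gamma)}
\prod_{i\notin\operatorname{Im}\sigma}\delta_i ,
\qquad \ell(D;\Gamma)=\ell(u(D);\Gamma).
\]
Composing $\sigma$ with an automorphism changes its term by a sign at most, and only
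if the automorphism reverses the orientation. So $\ell(u;\Gamma)$ is a well-defined
integer if $2k=n$ and $\Gamma$ is not reversible. In all other cases it is taken in
$\ZZ/2\ZZ$, and then $2\Psi_n(\Gamma)=0$ by \eqref{AS}. Grouping the injections
according to their images gives back the three cases of the definition in
\cite[Subsection 3.2]{AL}.

\subsection{The formula}

Choose one oriented representative of each isomorphism class of unoriented Jacobi
diagrams with at most $n$ vertices, and let $\CJ_n$ be the set of these
representatives.

\begin{thm}[Auclair and Lescop {\cite[Proposition 3.1, Theorem 3.5]{AL}}]\label{main}
For every $n$--component LP--surgery $D$, the bracket $[D]$ belongs to $\CF_n$, and
\[
\overline{[D]}=\sum_{\Gamma\in\CJ_n}\ell(D;\Gamma)\,\Psi_n(\Gamma)\in\CG_n .
\]
\end{thm}

Put $R(u)=\sum_{\Gamma\in\CJ_n}\ell(u;\Gamma)\Psi_n(\Gamma)$. Each term of $R(u)$
involves exactly one of $t_i$ and $\delta_i$, and is linear in it. Hence \emph{$R$
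is additive in each $u_i$}. Each term involves an even number of the $t_i$, so $R$
is unchanged when all the $t_i$ change sign.

Call an involution $p$ of $I$ \emph{admissible} if each triple is either fixed
pointwise or disjoint from its image. It then defines an oriented Jacobi diagram
$\Gamma_p$. The vertices of $\Gamma_p$ are the triples that are not fixed, with the
cyclic order $(1,2,3)$, and its edges are the pairs exchanged by $p$.

\begin{lemma}\label{pairings}
The integer $\ell(u;\Gamma;\sigma)$ is divisible by $\sharp\Aut_V(\Gamma)$. If
$t_i=z_{(i,1)}\wedge z_{(i,2)}\wedge z_{(i,3)}$ for every $i$, then
\[
R(u)=\sum_{p\ \mathrm{admissible}}\
\prod_{\{\alpha,\gamma\}\ \mathrm{edge\ of}\ \Gamma_p}\lk(z_\alpha,z_\gamma)
\prod_{i\ \mathrm{fixed}}\delta_i\ \cdot\Psi_n(\Gamma_p),
\]
where the last product runs over the triples fixed by $p$.
\end{lemma}

\begin{proof}
By multilinearity, we may assume that the $t_i$ have the stated form. A
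\emph{labelling} of $\Gamma$ is an injection $h$ from its half-edges to $I$ that maps
the half-edges at each vertex onto a triple. It covers an injection $\sigma$. Let
$\sign(h)$ be $(-1)^m$, where $m$ is the number of vertices at which $h$ reverses the
cyclic order. Expanding the $t_i$ gives
\[
\ell(u;\Gamma;\sigma)=\sum_{h\text{ over }\sigma}\sign(h)
\prod_{\{c,d\}\text{ edge of }\Gamma}\lk(z_{h(c)},z_{h(d)}).
\]
The group $\Aut_V(\Gamma)$ acts freely on these labellings and preserves the terms.
This proves the divisibility. Since this group is the stabiliser of $\sigma$, the sum
$\ell(u;\Gamma)$ has one term for each $\Aut(\Gamma)$--orbit of labellings.

A labelling $h$ carries the edges of $\Gamma$ to an admissible involution $p$, and
$\sign(h)\Psi_n(\Gamma)=\Psi_n(\Gamma_p)$ by \eqref{AS}. Every admissible $p$ arises
from exactly one $\Gamma\in\CJ_n$ and exactly one orbit of its labellings.
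\end{proof}

\section{Proof of the theorem}

\subsection{Pierced surfaces}

A \emph{pierced surface} in a $3$--manifold $X$ is a pair $(K,S)$ in $\Int(X)$, where
$S$ is a connected oriented surface with one boundary component, and $K$ is a framed
knot that meets $S$ transversely in exactly one interior point. Curves on $S$ are
framed by $S$. We denote by
\[
X(K,S)
\]
the result of surgery on the framed link $K\cup\partial S$. A \emph{basis} of $(K,S)$
is a system of curves $x_j,y_j$ as in (C2), with $\langle x_j,y_j\rangle=1$, that
avoids the point $K\cap S$. A pierced surface of genus one is a \emph{pierced torus}.

We first recall the two-component form of a Borromean surgery; see
\cite[Proposition 2.7]{Hbo}, \cite[Sections 2 and 3]{GGP} and \cite[Section 2]{Ma1}.

\begin{lemma}\label{model}
There is a pierced torus $(K_0,T_0)$ in $N$, with a basis $(x_0,y_0)$, such that $N$
is a regular neighbourhood of $K_0\cup T_0$ and $N_\Lambda=N(K_0,T_0)$ relative to
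the boundary. Once $x_0$ is pushed off $T_0$ to the appropriate side, the framed link
$(x_0,y_0,K_0)$ is isotopic to $(l_1,l_2,l_3)$.
\end{lemma}

\begin{proof}
The rings $r_1$ and $r_2$ bound disjoint discs $d_1$ and $d_2$. In the complement of
$r_1\cup r_2$, the ring $r_3$ bounds the usual genus one surface: a disc with two
untwisted bands, the $i$th of which crosses $d_i$ once and goes around a meridian of
$r_i$. This surface misses $l_1$ and $l_2$, and $l_3$ pierces it once, at the third
clasp. For $i=1,2$, slide the $i$th band over $l_i$ at the $i$th clasp. The band now
follows $l_i$ and misses $d_i$. So $r_i$ has become a $0$--framed meridian of $l_i$,
and these two components cancel. There remain $K_0=l_3$ and the boundary of a surface
$T_0$. This surface consists of a disc that follows the edges of $\Lambda$ and of two
bands that follow the framed leaves $l_1$ and $l_2$. Let $x_0$ and $y_0$ be the cores
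of the bands, and orient $T_0$ so that $\langle x_0,y_0\rangle=1$.
\end{proof}

From now on, the knot of a pierced surface is oriented so that it crosses the surface
with the same sign as $K_0$ crosses $T_0$. Then any two pierced tori with bases have
regular neighbourhoods that are diffeomorphic with all their data. Therefore
\emph{every pierced torus $(K,T)$ with a basis $(x,y)$ defines a $Y$--graph $G$ with
leaves $x,y,K$ and with $X_G=X(K,T)$, and every $Y$--graph arises in this way.}

Suppose that the torus $T$ of a pierced torus $(K,T)$ lies in the interior of a
larger surface $S$, and that $K$ misses $S\setminus T$. In $X(K,T)$, we can cap off
$S\setminus\Int(T)$ with a meridian disc of the solid torus glued along $\partial T$.
We get a surface $S/T$, with the same boundary as $S$ and with one handle fewer.

\begin{lemma}\label{handle}
Let $(K,S)$ be a pierced surface, and let $K'$ be a close parallel of $K$ given by its
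framing. Let $T\subset\Int(S)$ be a one-holed torus that contains $K\cap S$, and whose
boundary crosses the framing annulus between $K$ and $K'$ once. Then $(K',S/T)$ is a
pierced surface in $X(K,T)$, and
\[
X(K,S)=\big(X(K,T)\big)(K',S/T)
\]
by a diffeomorphism that is the identity outside a neighbourhood of $K\cup S$.
\end{lemma}

\begin{proof}
The right-hand side is the surgery on $K\cup\partial T\cup K'\cup\partial S$. Slide
$K'$ over $K$, using the framing annulus. This annulus meets $\partial T$ once and
misses $\partial S$, so $K'$ becomes a $0$--framed meridian of $\partial T$. Cancelling
these two components leaves $K\cup\partial S$.
\end{proof}

\subsection{Decomposition of LP--pairs}

Let $\sim$ be the equivalence relation on $3$--manifolds generated by surgeries on
$Y$--graphs and by diffeomorphisms relative to the boundary. Thus a chain of
equivalences may use surgeries in both directions. The next statement is due to
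Matveev \cite{Mat} for $\ZZ$--spheres; for the general case see \cite{Hbg} and
\cite[Lemma 4.11]{AL}.

\begin{proposition}\label{generation}
If $(A,B)$ is an LP--pair, then $A\sim B$.
\end{proposition}

\begin{proof}
By (C2), there are disjoint simple closed curves $a_1,\dots,a_g$ on $\partial A$ that
form a basis of $\CL_A$. Let $H$ be the handlebody with boundary $\partial A$ in which
they bound discs. We first show, by induction on $g$, that
\begin{equation}\label{split}
A\sim H\,\sharp\,Z\quad\text{for some $\ZZ$--sphere }Z .
\end{equation}
This is clear for $g=0$. If $g>0$, the curve $a_1$ bounds a connected, oriented,
properly embedded surface $S$ in $A$. Take a simple closed curve of $\partial A$ that
crosses $a_1$ once, and push it into $A$. With any framing, it is a knot $K$ that
pierces $S$ once. If $S$ is not a disc, choose a one-holed torus $T\subset\Int(S)$
that contains $K\cap S$. Then $A\sim A(K,T)$, and $a_1$ bounds the surface $S/T$ of
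smaller genus in $A(K,T)$. Repeating this, we may assume that $a_1$ bounds a disc.
Cutting along the disc gives a $\ZZ$--handlebody of genus $g-1$ whose Lagrangian has
the basis $a_2,\dots,a_g$. The induction hypothesis now gives \eqref{split}.

Next, let $M'$ be obtained from a $\ZZ$--sphere $M$ by $(\pm1)$--surgery on a knot.
Apply \eqref{split} to the exterior of the knot, with its longitude as $a_1$. The two
filling slopes that produce $M$ and $M'$ both cross $a_1$ once, so both turn the solid
torus $H$ into $S^3$. Hence $M\sim Z\sim M'$. By (C3), every $\ZZ$--sphere is
equivalent to $S^3$.

Since $Y$--graphs can be isotoped off a ball, \eqref{split} now gives $A\sim H$. The
same curves give $B\sim H$.
\end{proof}

The following consequence and its proof are those of \cite[Lemma 4.14]{AL}.

\begin{lemma}\label{matrix}
For $n$--component $Y$--links $G$ in $\ZZ$--spheres $M$, the class
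$\overline{[M,G]}\in\CG_n$ is a function $f(\lambda)$ of the linking matrix $\lambda$
of $G$ alone.
\end{lemma}

\begin{proof}
Join the $n$ copies of $N$ by $n-1$ solid tubes, so that $G$ extends to an embedding
of a fixed handlebody of genus $3n$ (a ball if $n=0$). By Alexander duality, its
exterior $E$ is a $\ZZ$--handlebody. If $m_\alpha$ and $l'_\alpha$ are the standard
meridians and parallels of the leaves on $\partial E$, then $\CL_E$ is spanned by the
classes $l'_\alpha-\sum_\gamma\lambda_{\alpha\gamma}m_\gamma$. Two $Y$--links with the
same matrix therefore have exteriors that form an LP--pair. By
Proposition~\ref{generation}, it suffices to compare $[M,G]$ with $[M_Y,G]$ for a
$Y$--graph $Y\subset E$. Their difference is $[M,G\cup Y]\in\CF_{n+1}$.
\end{proof}

\subsection{Changing the basis of a surface}\label{bases}

Fix one triple of $I$, and fix the entries of $\lambda$ whose two indices are outside
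it. Realise these entries by an $(n-1)$--component $Y$--link $G'$ in a $\ZZ$--sphere
$M$. The \emph{label} of an oriented framed knot $k$ disjoint from $G'$ is
\[
w(k)=\Big(\big(\lk(k,l)\big)_{l\text{ leaf of }G'},\ \fr(k)\Big)\in\ZZ^{3n-3}\oplus\ZZ .
\]
Let $s$ denote the label $(0,1)$.

\begin{proposition}\label{relations}
The class $f(\lambda)$ does not depend on the linking numbers between the three leaves
of the chosen triple. It is thus a function $\beta(a,b,c)$ of their labels. This
function depends on the framings only modulo $2$. It is trilinear and antisymmetric on
$\ZZ^{3n-3}\oplus\ZZ/2\ZZ$, and
\begin{equation}\label{slide}
\beta(a,s,c)=\beta(a,a,c).
\end{equation}
\end{proposition}

\begin{proof}
For a pierced surface $(K,S)$ disjoint from $G'$, put
\[
\Delta(K,S)=[M,G']-[M(K,S),G']\in\CF .
\]
No basis of $S$ occurs in this definition. If $(K,T)$ is a pierced torus and $G$ is
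the $Y$--graph defined by any of its bases, then $\Delta(K,T)=[M,G'\cup G]$.

\emph{Step 1: moving a basis across the puncture.} Let $(x,y)$ be a basis of $(K,T)$.
The complement of $x\cup y$ in $T$ is connected, so we can push a finger of $x$, from
either of its sides, across the point $K\cap T$. The new basis gives the same linking
matrix, except that $\lk(x,K)$ has changed by $+1$ or $-1$, as we wish. Hence $f$ does
not depend on the linking number of the first and third leaves. By the rotational
symmetry of $L(\Lambda)$, it depends on none of the three linking numbers, and $\beta$
is invariant under cyclic permutations. We now have
\begin{equation}\label{genusone}
\overline{\Delta(K,T)}=\beta\big(w(x),w(y),w(K)\big)\quad\text{for every basis }(x,y).
\end{equation}
We may construct a pierced surface by choosing $K$ and then attaching bands to a small
disc that it pierces. So the labels of $K$ and of the basis curves can be prescribed
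freely, and the bands can be made to link each other any number of times. If instead we
start from $T$ and take a $0$--framed meridian of $\partial T$ as $K$, the surgery is
trivial. Thus $\beta(a,b,0)=0$, and by symmetry $\beta$ vanishes whenever one of its
arguments does.

\emph{Step 2: genus one.} The linking numbers with $G'$ are linear on $H_1(S)$, and the
framing of a simple closed curve $\xi\subset S$ is the value $\lk(\xi,\xi^+)$ of the
Seifert form. Consequently
\begin{equation}\label{label}
w(\xi+\xi')=w(\xi)+w(\xi')+m\,s,\qquad
m=\lk(\xi,\xi'^+)+\lk(\xi',\xi^+)\equiv\langle\xi,\xi'\rangle\bmod2 .
\end{equation}
For a basis $(x,y)$ of a pierced torus, $m$ can be made equal to any odd integer by
linking the two bands. Comparing the bases $(x,y)$ and $(x,x+y)$ in \eqref{genusone},
we get
\[
\beta(a,b,c)=\beta(a,\,a+b+ms,\,c)\quad\text{for every odd }m .
\]
In particular, $\beta(a,b+2s,c)=\beta(a,a+b+3s,c)=\beta(a,b,c)$. By symmetry, all three
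framings matter only modulo $2$, and from now on we reduce them modulo $2$. Taking $b=s$
gives \eqref{slide}. The basis $(y,-x)$ gives $\beta(a,b,c)=\beta(b,-a,c)$.

\emph{Step 3: genus two.} Let $(x_1,y_1,x_2,y_2)$ be a basis of a pierced surface
$(K,S)$ of genus two. Apply Lemma~\ref{handle} with a torus $T$ that contains
$x_1\cup y_1$ and misses $x_2\cup y_2$. It splits the surgery into a surgery on $(K,T)$,
followed by a surgery on the pierced torus $(K',S/T)$, which has the basis $(x_2,y_2)$.
The first surgery replaces a thin neighbourhood of $K\cup T$ and preserves its
Lagrangian. So it changes neither the linking matrix of $G'$ nor the labels of $x_2$,
$y_2$ and $K'$. Since $w(K')=w(K)$, two applications of \eqref{genusone} give
\[
\overline{\Delta(K,S)}=\beta\big(w(x_1),w(y_1),w(K)\big)+\beta\big(w(x_2),w(y_2),w(K)\big).
\]
Choose $w(x_1)=a$, $w(x_2)=a'$, $w(y_1)=w(y_2)=b$ and $w(K)=c$. The classes
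\[
(x_1+x_2,\ y_1,\ x_2,\ y_2-y_1)
\]
form another symplectic basis. By \eqref{label}, their labels are $a+a'$, $b$, $a'$ and
$0$. Computing $\overline{\Delta(K,S)}$ in both bases, we find
\[
\beta(a,b,c)+\beta(a',b,c)=\beta(a+a',b,c)+\beta(a',0,c)=\beta(a+a',b,c).
\]
By cyclic symmetry, $\beta$ is trilinear. The last identity of Step 2 shows that it is
antisymmetric.
\end{proof}

Lemma~\ref{matrix} shows that $\Psi_n(\Gamma)$ is determined by $\Gamma$ and its cyclic
orders. Antisymmetry and the equality $2s=0$ then give \eqref{AS}.

\subsection{The bracket of a $Y$--link}

\begin{proposition}\label{wick}
For every $n$--component $Y$--link $G$ in a $\ZZ$--sphere $M$,
\[
\overline{[M,G]}=\sum_{p\ \mathrm{admissible}}\
\prod_{\{\alpha,\gamma\}\ \mathrm{edge\ of}\ \Gamma_p}\lk(l_\alpha,l_\gamma)
\prod_{p(\alpha)=\alpha}\fr(l_\alpha)\ \cdot\Psi_n(\Gamma_p).
\]
\end{proposition}

\begin{proof}
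By Proposition~\ref{relations}, we may restrict $f$ to the symmetric matrices whose
off-diagonal entries inside each triple vanish, and $f$ is then additive in each row.
Here, changing a row always means changing the corresponding column too. Let
$(e_\gamma)$ be the standard basis of $\ZZ^I$.

Expand $f(\lambda)$ along a row $\alpha$. The term with coefficient
$\lambda_{\alpha\gamma}$ has its row $\alpha$ equal to $e_\gamma$. If $\gamma\ne\alpha$,
write the row $\gamma$ of this term as $e_\alpha+\rho$. Replacing that row by $\rho$
makes the row $\alpha$ vanish, and so contributes nothing. We may therefore replace it
by $e_\alpha$. The entries outside the rows and columns $\alpha,\gamma$ have not changed,
and we continue with one of the remaining rows. In the end,
\begin{equation}\label{expansion}
f(\lambda)=\sum_p\ \prod_{\{\alpha,p(\alpha)\}}\lambda_{\alpha\,p(\alpha)}\ \cdot f(P_p).
\end{equation}
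The sum runs over the involutions $p$ of $I$ that exchange no two elements of a triple,
the product runs over the orbits of $p$, and $P_p$ is the permutation matrix of $p$.

If such a $p$ is not admissible, some triple contains an index sent to an index $\gamma$
of another triple, followed in the cyclic order by a fixed index. For this triple,
\eqref{slide} gives
\[
f(P_p)=\beta(e_\gamma,s,c)=\beta(e_\gamma,e_\gamma,c).
\]
The right-hand side is the value of $f$ on a matrix with two rows equal to $e_\gamma$.
No involution sends two indices to $\gamma$, so this value is $0$ by \eqref{expansion}.

If $p$ is admissible, then $P_p$ is the linking matrix of $\phi_n(\Gamma_p)$, suitably
numbered. Hence $f(P_p)=\Psi_n(\Gamma_p)$.
\end{proof}

\subsection{Triple intersections and the Rohlin invariant}

The following formulae are known; compare \cite[Section 4]{AL} and
\cite[Proposition 1]{Ma1}.

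\begin{lemma}\label{variation}
\begin{itemize}
\item[(i)] If $(A,B)$ and $(B,C)$ are LP--pairs, then $\CI(A,C)=\CI(A,B)+\CI(B,C)$.
\item[(ii)] There is a universal sign $\varepsilon$ such that
$\CI(A,A_G)=\varepsilon\,l_1\wedge l_2\wedge l_3$ for every $Y$--graph $G$ with leaves
$l_1,l_2,l_3$ in a $\ZZ$--handlebody $A$.
\item[(iii)] For every $Y$--graph $G$ in a $\ZZ$--sphere $M$, we have
$\mu(M_G)-\mu(M)=\fr(l_1)\fr(l_2)\fr(l_3)$ in $\ZZ/2\ZZ$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a_1,a_2,a_3\in\CL_A$. Choose closed $1$--forms $\omega_j$ on $\partial A$ that are
Poincar\'e dual to the $a_j$. They vanish on the Lagrangian, so they extend to closed
forms on each of $A$, $B$ and $C$, which we take to be products near the boundary. Up to
a sign fixed by the conventions, Poincar\'e duality in $A\cup-B$ gives
\[
\CI(A,B)(a_1,a_2,a_3)=\int_A\omega_1\wedge\omega_2\wedge\omega_3
-\int_B\omega_1\wedge\omega_2\wedge\omega_3 .
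\]
This proves (i). For $B=A_G$, take forms on $A$ that are products near $\partial N$. Keep
them outside $N$, and extend them from $\partial N$ to $N_\Lambda$. The difference above
becomes an integral over $N\cup-N_\Lambda$. The double of $N$ is obtained from $S^3$ by
surgery on $0$--framed meridians of the three leaves. These meridians cancel the leaves
in $L(\Lambda)$, and only the Borromean rings remain. So $N\cup-N_\Lambda$ is a
$3$--torus, and the leaves form a basis of its first homology group. Up to a universal
sign, the integral is $\det\big(\int_{l_i}\omega_j\big)$. This proves (ii).

For (iii), write $M=S^3_L$ with $L$ as in (C3), and isotope $G$ into $S^3\setminus L$.
After sliding the leaves over components of $L$, we may assume that they have linking
number zero with every component. Their framings are then the same in $S^3$ and in $M$.
Adding the six-component link of $G$ to $L$ adds to the linking matrix a direct summand
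$\left(\begin{smallmatrix}\lambda&\pm\mathrm{Id}\\ \pm\mathrm{Id}&0\end{smallmatrix}\right)$,
whose signature is zero. The characteristic sublink changes from $L$ to the union of $L$
and of those $r_i$ for which $\fr(l_i)$ is odd. Its self-intersection does not change. The
rings lie in a ball disjoint from $L$, so by (C4) the variation of $\mu$ is the Arf
invariant of the union of these $r_i$. This is $1$ if all three rings occur. Otherwise the
union is a trivial link, and it is $0$.
\end{proof}

\subsection{End of the proof of Theorem \ref{main}}

By Proposition~\ref{generation}, $A_i$ and $B_i$ are joined by a chain of surgeries on
$Y$--graphs, performed in either direction. Write this chain as a formal telescoping sum
\[
A_i-B_i=\sum_j\eta_{ij}\big(C_{ij}-(C_{ij})_{G_{ij}}\big),\qquad\eta_{ij}=\pm1 ,
\]
where $(A_i,C_{ij})$ is an LP--pair and $G_{ij}$ is a $Y$--graph in $C_{ij}$. For
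$\mathbf j=(j_1,\dots,j_n)$, let $M_{\mathbf j}$ be obtained from $M$ by replacing every
$A_i$ by $C_{ij_i}$. Let $G_{\mathbf j}\subset M_{\mathbf j}$ be the union of the
$G_{ij_i}$, and let $\eta_{\mathbf j}=\prod_i\eta_{ij_i}$. Extend the operation of filling
the $n$ holes of $M\setminus\bigsqcup\Int(A_i)$ multilinearly to formal sums. Then $[D]$
is its value on $(A_1-B_1,\dots,A_n-B_n)$, so that
\[
[D]=\sum_{\mathbf j}\eta_{\mathbf j}\,[M_{\mathbf j},G_{\mathbf j}]\in\CF_n .
\]

Identify $H_1(C_{ij})$ with $H_1(\partial A_i)/\CL_{A_i}=H_1(A_i)$. Its classes are
represented by curves just outside $A_i$, so the linking pairings between these groups are
the same in $M_{\mathbf j}$ as in $M$. Similarly, the framings of the leaves $l_1,l_2,l_3$
of $G_{ij}$ do not depend on how the other holes are filled. We may therefore set
\[
u_{ij}=\big(\varepsilon\,l_1\wedge l_2\wedge l_3,\ \fr(l_1)\fr(l_2)\fr(l_3)\big)
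\in\Wedge H_1(A_i)\oplus\ZZ/2\ZZ .
\]
Lemma~\ref{variation}, summed along the $i$th chain, gives
$\sum_j\eta_{ij}u_{ij}=u_i(D)$. Proposition~\ref{wick} and Lemma~\ref{pairings} give
$\overline{[M_{\mathbf j},G_{\mathbf j}]}=R(u_{1j_1},\dots,u_{nj_n})$, because the common
sign $\varepsilon$ does not affect $R$. Since $R$ is additive in each argument,
\[
\overline{[D]}=\sum_{\mathbf j}\eta_{\mathbf j}\,R(u_{1j_1},\dots,u_{nj_n})
=R\big(u(D)\big)=\sum_{\Gamma\in\CJ_n}\ell(D;\Gamma)\,\Psi_n(\Gamma).
\]
This completes the proof. \qed

\begin{thebibliography}{GGP}

\bibitem[AL]{AL} E Auclair, C Lescop, \emph{Clover calculus for homology $3$--spheres via
basic algebraic topology}, Algebr. Geom. Topol. 5 (2005) 71--106; arXiv:math/0401251

\bibitem[FM]{FM} B Farb, D Margalit, \emph{A primer on mapping class groups}, Princeton
University Press (2012)

\bibitem[GGP]{GGP} S Garoufalidis, M Goussarov, M Polyak, \emph{Calculus of clovers and
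finite type invariants of $3$--manifolds}, Geom. Topol. 5 (2001) 75--108

\bibitem[GL]{GL} S Garoufalidis, J Levine, \emph{Finite type $3$--manifold invariants, the
mapping class group and blinks}, J. Differential Geom. 47 (1997) 257--320

\bibitem[GM]{GM} L Guillou, A Marin, \emph{Notes sur l'invariant de Casson des sph\`eres
d'homologie de dimension trois}, Enseign. Math. 38 (1992) 233--290

\bibitem[Hbg]{Hbg} N Habegger, \emph{Milnor, Johnson, and tree level perturbative
invariants}, preprint (2000)

\bibitem[Hbo]{Hbo} K Habiro, \emph{Claspers and finite type invariants of links},
Geom. Topol. 4 (2000) 1--83

\bibitem[Jo]{Jo} D Johnson, \emph{Homeomorphisms of a surface which act trivially on
homology}, Proc. Amer. Math. Soc. 75 (1979) 119--125

\bibitem[KM]{KM} R Kirby, P Melvin, \emph{The $3$--manifold invariants of Witten and
Reshetikhin--Turaev for $\mathrm{sl}(2,\mathbb{C})$}, Invent. Math. 105 (1991) 473--545

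\bibitem[L1]{L1} C Lescop, \emph{Splitting formulae for the
Kontsevich--Kuperberg--Thurston invariant of rational homology $3$--spheres},
arXiv:math/0411431

\bibitem[L2]{L2} C Lescop, \emph{Surgery formulae for finite type invariants of rational
homology $3$--spheres}, Algebr. Geom. Topol. 9 (2009) 979--1047

\bibitem[Ma1]{Ma1} G Massuyeau, \emph{Spin Borromean surgeries}, Trans. Amer. Math. Soc.
355 (2003) 3991--4017

\bibitem[Ma2]{Ma2} G Massuyeau, \emph{Splitting formulas for the LMO invariant of rational
homology three-spheres}, Algebr. Geom. Topol. 14 (2014) 3553--3588

\bibitem[Mat]{Mat} S\,V Matveev, \emph{Generalized surgery of three-dimensional manifolds
and representations of homology spheres}, Math. Notes 42 (1987) 651--656

\bibitem[Oht]{Oht} T Ohtsuki, \emph{Finite type invariants of integral homology
$3$--spheres}, J. Knot Theory Ramifications 5 (1996) 101--115

\end{thebibliography}

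\end{document}
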